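\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\wto}{\rightharpoonup}

\title{Elastic energies generated by cracks of bounded area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all $\Gamma$-limits of the energy of a three-dimensional linearly elastic body along sequences of traction-free cracks of area at most $\Lambda$. They are exactly the lower semicontinuous functionals given by the bulk energy plus a nonnegative quadratic form in the jump across a set of area at most $\Lambda$. Unlike for the scalar Neumann sieve, this form need not be local. Changing a smooth crack on a set of arbitrarily small area produces any such interface law, and any boundary response between those of the cracked and the intact body. The proof builds a linkage inside the exceptional set of the Korn--Poincar\'e inequality for functions with small jump set. In the plane the corresponding statement is false.
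\end{abstract}

\tableofcontents

\section{Introduction}

In the variational theory of brittle fracture \cite{FM}, the surface energy controls the area of a crack but not its shape. A basic question is therefore what the elastic energy can converge to along cracks of bounded area. Let $\Omega=(-1,1)^3$, let $\mathbb C$ be a positive definite elasticity tensor, and put $W(\xi)=\mathbb C\xi:\xi$. For a relatively closed set $K\subset\Omega$ with $\HH^2(K)<\infty$, called a \emph{crack}, define
\begin{equation}\label{EK}
E_K(u)=\int_{\Omega\setminus K}W(e(u))\,dx\quad\text{if }u\in H^1_{\rm loc}(\Omega\setminus K;\R^3),
\end{equation}
and $E_K(u)=\infty$ otherwise. Here $e(u)$ is the symmetric gradient. As usual for this model, we work in the space $L^0$ of measurable maps $\Omega\to\R^3$ with convergence in measure. It is separable and metrizable, so every sequence $E_{K_j}$ has a $\Gamma$-convergent subsequence.

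If the area tends to zero, the limit is the energy of the intact body. This is explained by the Korn--Poincar\'e inequalities for functions with small jump set, due to Friedrich \cite{Fr} in the plane and to Chambolle, Conti and Francfort \cite{CCF} in every dimension, and strengthened in \cite{CFI,CCS}. They say that a small crack disturbs the displacement only on a small exceptional set.

If the area does not tend to zero, fine ligaments may leave an interface energy in the limit. For scalar functions this is the Neumann sieve problem. When the cracks concentrate on a hypersurface $\Sigma$, the interface energy is $\int_\Sigma[u]^2\,d\mu$ for a measure $\mu$, see \cite{Dam,Cor,DFZ}. Locality comes from truncation, which is not available for the symmetric gradient. In elasticity, stability is known for planar cracks with boundedly many components \cite{Ch}, and integral representation is known when a surface term is part of the functional \cite{CFS,FPS}. To our knowledge, the possible limits of \eqref{EK} have not been identified.

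We identify them here. For $u\in GSBD^2(\Omega)$ (see Appendix \ref{app:gsbd}) write $J_u$ for the jump set and $I(u)=\int_\Omega W(e(u))\,dx$. Quadratic forms are nonnegative and may take the value $\infty$.

\begin{theorem}\label{main}
Let $0\le\Lambda<\infty$ and $E:L^0\to[0,\infty]$. The following are equivalent.
\begin{itemize}
\item[(i)] There are cracks $K_j$ with $\limsup_j\HH^2(K_j)\le\Lambda$ such that $E_{K_j}$ $\Gamma$-converges to $E$.
\item[(ii)] $E$ is a lower semicontinuous quadratic form, $E=I$ on $H^1(\Omega)$, and every $u$ with $E(u)<\infty$ satisfies
\[
u\in GSBD^2(\Omega),\qquad \HH^2(J_u)\le\Lambda,\qquad E(u)\ge I(u).
\]
\end{itemize}
\end{theorem}

Under (ii), all jump sets $J_u$ lie, up to null sets, in one set $\Sigma$ with $\HH^2(\Sigma)\le\Lambda$. Moreover $E=I+Q$, where $Q$ is a quadratic form that depends only on the jump $[u]$. The theorem says that $Q$ is subject to no further restriction, and that producing it costs no area beyond that of $\Sigma$.

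For a smooth crack we obtain more. A \emph{patch} is the image of $[0,1]^2$ under a smooth embedding of a neighborhood of $[0,1]^2$ into $\Omega$. For a compact crack $K\subset\Omega$ and $g\in H^{1/2}(\partial\Omega;\R^3)$ let
\[
\NN_K(g)=\inf\{E_K(u):u=g\text{ on }\partial\Omega\}.
\]

\begin{theorem}\label{smooth}
Let $\Sigma$ be a patch, and let $Q$ be a lower semicontinuous quadratic form on $H^1(\Omega\setminus\Sigma)$ that vanishes on $H^1(\Omega)$. Put $E=I+Q$ on $H^1(\Omega\setminus\Sigma)$ and $E=\infty$ elsewhere. There are compact cracks $K_j\subset\Omega$ with
\begin{equation}\label{near}
\HH^2(K_j\triangle\Sigma)\to0,\qquad K_j\to\Sigma\text{ in Hausdorff distance},
\end{equation}
such that $E_{K_j}$ $\Gamma$-converges to $E$. For every $g$ we have $\NN_{K_j}(g)\to\min\{E(u):u=g\text{ on }\partial\Omega\}$, and almost minimizers converge in measure to the minimizer.
\end{theorem}

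One may take the nonlocal form $Q(u)=(\int_\Sigma f\cdot[u])^2$ or the higher order form $Q(u)=\int_\Sigma|\nabla_\Sigma[u]|^2$. One may also take $Q=0$ if $\int_\Sigma[u]\cdot\nu=0$ and $Q=\infty$ otherwise. In this case empty cracks imitate a crack filled with an incompressible fluid. Seen from the boundary, the whole order interval of responses is attained.

\begin{corollary}\label{dtn}
Let $\Sigma$ be a patch and let $\NN$ be a quadratic form on $H^{1/2}(\partial\Omega;\R^3)$ with $\NN_\Sigma\le\NN\le\NN_\emptyset$. There are compact cracks satisfying \eqref{near} such that $\NN_{K_j}(g)\to\NN(g)$ for all $g$.
\end{corollary}

The dimension matters. In the plane, a set of small perimeter misses most circles, and this excludes interactions between separated cracks unless extra length is spent. So Theorem \ref{main} fails there (Proposition \ref{plane}). In space, a set of small area can contain a long thin linkage, and the proof exploits this.

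The use of trusses to produce unusual elastic behavior goes back to Milton and Cherkaev \cite{MC}. Camar-Eddine and Seppecher \cite{CS} showed that three-dimensional composites of unbounded contrast generate all lower semicontinuous objective quadratic forms, and their theorem is the closest model for ours. Milton, Briane and Harutyunyan \cite{MBH} placed mechanisms in thin walls in order to soften a porous solid, and Bogdan \cite{Bo} has recently described the effective tensors of solid--void mixtures. None of these works bounds the area of the interfaces. We have a single material, no void and a sharp area constraint, so the mechanism must carry forces of order one while its own surface area tends to zero.

The results concern prescribed cracks. They say nothing about cracks selected by Griffith's criterion, since the linkage can be cut at vanishing surface cost. We do not determine the closure in the plane, and we do not treat dimensions above three.

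Section \ref{sec:basic} states the main construction theorem and deduces the results above from it. Section \ref{sec:link} describes the linkage and Section \ref{sec:est} estimates its energy. Section \ref{sec:plane} treats the planar case. The appendix contains the cited results and three auxiliary lemmas.

\subsection*{Overview of the proof}

\textbf{(A)} Necessity in Theorem \ref{main} follows from lower semicontinuity in $GSBD^2$. For sufficiency, density arguments reduce the problem to a patch $P$ on which finitely many constraints $\int_Pf_k\cdot[u]=0$ are to be imposed. A finite stiffness is obtained from constraints by tying each admissible jump to a concentrated opening of unit energy.

\smallskip\noindent
\textbf{(B)} We cut a truss out of the material next to $P$. Its bars are double cones joined by narrow necks. A neck of radius $r$ has axial stiffness of order $r$ and bending stiffness of order $r^3$, so it acts as a ball joint. An inextensible zigzag \emph{thread} that passes $\eps^{-2}$ sites imposes exactly one linear relation between the displacements of these sites.

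\smallskip\noindent
\textbf{(C)} The thread slides by an amount proportional to the number of sites. In necks thick enough to carry the tractions on $P$, this would cost too much bending energy. We therefore insert a toggle lever at each site. It reduces the force by a factor $\theta$, so that the thread can have much thinner necks. The bending energies of the toggles and of the thread both vanish when, roughly, $\eps\ll\theta\ll\eps^{1/2}$.

\section{Basic notions and main construction theorem}\label{sec:basic}

\subsection{Basic notions}

All Sobolev spaces consist of $\R^3$-valued maps. A \emph{rigid motion} is a map $x\mapsto v+\omega\times x$. The bilinear form associated with $I$ is denoted by $\langle\cdot,\cdot\rangle$, and $d(u,v)=\int_\Omega\min\{|u-v|,1\}\,dx$.

\medskip\noindent
\textbf{Patches.} For a patch $P=\varphi([0,1]^2)$ with unit normal $\nu$, put $\Phi(s,h)=\varphi(s)+h\nu(s)$. This is a diffeomorphism into $\Omega$ for $s$ near $[0,1]^2$ and $|h|\le h_0$. We call $h$ the \emph{height} and set
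\[
P^\circ=\varphi((0,1)^2),\qquad P_h=\Phi([0,1]^2\times[-h,h]).
\]
The traces from positive and negative heights are $u^\pm$, and $[u]=u^+-u^-$. By Lemma \ref{slit}, Korn's inequality holds on $\Omega\setminus P_h$ uniformly for $0\le h\le h_0/4$.

\medskip\noindent
\textbf{Convergence of functionals.} We need a variant of $\Gamma$-convergence that allows diagonal arguments. For $F,G:L^0\to[0,\infty]$ let
\[
\delta_R(G,F)=\sup_{G(u)\le R}\ \inf_{v\in L^0}\big\{d(u,v)+(F(v)-G(u))_+\big\}.
\]
We write $F_j\lto F$ if
\begin{itemize}
\item[(a)] for every $u$ there are $u_j\to u$ with $\limsup_jF_j(u_j)\le F(u)$, and
\item[(b)] $\delta_R(F_j,F)\to0$ for every $R>0$.
\end{itemize}
Call a set \emph{dense in energy} for $F$ if every $u$ with $F(u)<\infty$ is a limit of elements $u^i$ of the set with $F(u^i)\to F(u)$. Since $L^0\times\R$ is separable, there is always a countable such set. Since the upper $\Gamma$-limit is lower semicontinuous, it suffices to check (a) on such a set.

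\begin{lemma}\label{diag}
(i) If $F_j\lto F$ and $F$ is lower semicontinuous, then $F_j$ $\Gamma$-converges to $F$.

(ii) If $F_j\lto F$ and, for each $j$, $F_{j,n}\lto F_j$ as $n\to\infty$, then $F_{j,n_j}\lto F$ whenever $n_j$ grows fast enough.
\end{lemma}

\begin{proof}
(i) If $u_j\to u$ and $F_j(u_j)$ is bounded, (b) gives $v_j\to u$ with $F(v_j)\le F_j(u_j)+o(1)$. This proves the lower bound.

(ii) Take $n_j$ so large that $\delta_j(F_{j,n_j},F_j)<1/j$. Then $\delta_R(F_{j,n_j},F)\le1/j+\delta_{R+1}(F_j,F)$ for $j\ge R+1$, which gives (b). Let $(u^i)$ be dense in energy for $F$, and let $u^i_j\to u^i$ be as in (a). If $n_j$ is large, then for each $i\le j$ there is a function within distance $1/j$ of $u^i_j$ on which $F_{j,n_j}\le F_j(u_j^i)+1/j$. This gives (a).
\end{proof}

We say that $F$ is \emph{realizable near $P$} if $E_{K_j}\lto F$ for compact cracks satisfying \eqref{near} with $\Sigma=P$. We say that $F$ is \emph{$\Lambda$-realizable} if $E_{K_j}\lto F$ for cracks with $\limsup_j\HH^2(K_j)\le\Lambda$. By Lemma \ref{diag}(ii), realizability near $P$ passes to $\lto$-limits. Likewise, if $F_j$ is $\Lambda_j$-realizable, $\limsup_j\Lambda_j\le\Lambda$ and $F_j\lto F$, then $F$ is $\Lambda$-realizable.

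\subsection{Main construction theorem}

For a subspace $X$ of $GSBD^2(\Omega)$, let $I_X$ be equal to $I$ on $X$ and to $\infty$ elsewhere. The following result is proved in Sections \ref{sec:link} and \ref{sec:est}.

\begin{theorem}\label{constr}
Let $P$ be a patch, $f_1,\dots,f_m\in C_c(P^\circ;\R^3)$, and
\[
\ell_k(u)=\int_Pf_k\cdot[u]\,d\HH^2,\qquad X=\{u\in H^1(\Omega\setminus P):\ell_1(u)=\dots=\ell_m(u)=0\}.
\]
Then $I_X$ is realizable near $P$.
\end{theorem}

For $v=(v_1,\dots,v_n)$ with $v_i\in GSBD^2(\Omega)$ and $\lambda\in\R^n$, write $\lambda\cdot v=\sum_i\lambda_iv_i$. Define
\begin{equation}\label{Fv}
F_v(u)=\inf\{I(u)+|\lambda|^2:\ \lambda\in\R^n,\ u-\lambda\cdot v\in H^1(\Omega)\},
\end{equation}
with $\inf\emptyset=\infty$.

\begin{corollary}\label{springs}
If $v_1,\dots,v_n\in H^1(\Omega\setminus P)$, then $F_v$ is realizable near $P$.
\end{corollary}

\begin{proof}
\emph{Step 1.} Let $V\subset H^1(\Omega\setminus P)$ have finite dimension and put $X=H^1(\Omega)+V$. We show that $I_X$ is realizable near $P$. The orthogonal complement of $\{[u]:u\in V\}$ in $L^2(P;\R^3)$ has finite codimension. Hence it contains a sequence $f_k\in C_c(P^\circ;\R^3)$ with dense span. Let $X_m$ be the space of Theorem \ref{constr} for $f_1,\dots,f_m$. Since $[u]=0$ implies $u\in H^1(\Omega)$, we have $\bigcap_mX_m=X$.

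We claim that $I_{X_m}\lto I_X$. Constant sequences give (a). Let $u_m\in X_m$ have bounded energy. By Korn's inequality there are rigid motions $\rho_m$ such that, along a subsequence, $u_m-\rho_m\wto u$ in $H^1(\Omega\setminus P)$. Then $u\in X$, $I(u)\le\liminf_mI(u_m)$ and $d(u_m,u+\rho_m)\to0$. As this applies to every subsequence, (b) follows.

\emph{Step 2.} We construct concentrated openings. Fix $x_0\in P^\circ$ and $\psi\in C_c^\infty(\R^3;\R^3)$ with $\psi(0)\ne0$. For small $r$, let $w^r=r^{-1/2}\psi((x-x_0)/r)$ on the positive side of $P$, and $w^r=0$ elsewhere. Then $w^r\wto0$ in $H^1(\Omega\setminus P)$, while $\|[w^r]\|_{L^4(P)}\ge c>0$. Subtract from $w^r$ its $\langle\cdot,\cdot\rangle$-projection onto $H^1(\Omega)$, chosen $L^2$-orthogonal to the rigid motions. The difference still converges weakly to zero and has the same jump. By the trace inequality in $L^4$ and Korn's inequality, its energy is bounded away from zero.

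Let $\delta>0$. Normalizing, and choosing $n$ values of $r$ one after the other, we find $w_1,\dots,w_n\in H^1(\Omega\setminus P)$ that are orthogonal to $H^1(\Omega)$ and satisfy
\[
I(w_i)=1,\qquad \|w_i\|_{L^2}\le\delta,\qquad|\langle w_i,v_l\rangle|\le\delta,\qquad|\langle w_i,w_l\rangle|\le\delta\ \ (i\ne l).
\]
For all $\phi\in H^1(\Omega)$ and $\lambda\in\R^n$ this gives
\begin{equation}\label{pyth}
\big|I(\phi+\lambda\cdot(v+w))-I(\phi+\lambda\cdot v)-|\lambda|^2\big|\le3n\delta|\lambda|^2.
\end{equation}
Let $X_\delta=H^1(\Omega)+{\rm span}\{v_i+w_i\}$. By \eqref{pyth}, a bound on $I(\phi+\lambda\cdot(v+w))$ bounds $\lambda$ when $\delta$ is small. Comparing $\phi+\lambda\cdot(v+w)$ with $\phi+\lambda\cdot v$ therefore proves $I_{X_\delta}\lto F_v$ as $\delta\to0$. Step 1 finishes the proof.
\end{proof}

\subsection{Proof of the closure theorem}

\begin{proof}[Proof of Theorem \ref{main}]
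Assume (i). A $\Gamma$-limit of quadratic forms is a lower semicontinuous quadratic form \cite[Chapter 11]{DM93}. If $E_{K_j}(u_j)<\infty$, then $u_j\in GSBD^2(\Omega)$ and $J_{u_j}\subset K_j$. Theorem \ref{lsc}, applied to a recovery sequence, gives the three properties of functions with $E(u)<\infty$. Constant sequences give $E\le I$ on $H^1(\Omega)$. This proves (ii).

Assume (ii). The set $\mathcal D=\{E<\infty\}$ is a linear space, and $Q=E-I$ is a quadratic form on $\mathcal D$ that vanishes on $H^1(\Omega)$. By the Cauchy--Schwarz inequality, $Q$ is a form on $\mathcal D/H^1(\Omega)$. Let $v_1,\dots,v_n\in\mathcal D$. By Fubini's theorem, $J_{\lambda\cdot v}=\bigcup_iJ_{v_i}$ up to an $\HH^2$-null set for almost every $\lambda$. Hence
\begin{equation}\label{union}
\HH^2\Big(\bigcup\nolimits_iJ_{v_i}\Big)\le\Lambda.
\end{equation}
This also justifies the comments after Theorem \ref{main}. Take for $\Sigma$ the union of the jump sets along a sequence maximizing $\HH^2(J_u)$ in $\mathcal D$, and note that functions in $GSBD^2$ without jump belong to $H^1(\Omega)$ by Theorem \ref{ccs}.

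\emph{Step 1: finitely many jumps.} Let $(u^i)\subset\mathcal D$ be dense in energy for $E$. On the image of ${\rm span}\{u^1,\dots,u^j\}$ in $\mathcal D/H^1(\Omega)$, choose a positive definite form $Q_j\ge Q$ with $Q_j(u^i)\le Q(u^i)+1/j$ for $i\le j$. Let $v^{(j)}$ be a family in $\mathcal D$ that represents a $Q_j$-orthonormal basis. Then $F_{v^{(j)}}\ge E$, and $F_{v^{(j)}}(u^i)\to E(u^i)$ for each $i$. Thus
\begin{equation}\label{finite}
F_{v^{(j)}}\lto E.
\end{equation}

\emph{Step 2: smooth jump sets.} Fix $v_1,\dots,v_n\in\mathcal D$. By \eqref{union} and Lemma \ref{patch}, there are patches $P^j$ with $\limsup_j\HH^2(P^j)\le\Lambda$ and functions $v_i^j\in H^1(\Omega\setminus P^j)$ such that $v_i^j\to v_i$ in measure and $e(v^j_i)\to e(v_i)$ in $L^2$. The difference of $\phi+\lambda\cdot v^j$ and $\phi+\lambda\cdot v$ tends to zero in measure, and its strain tends to zero in $L^2$. Both convergences are uniform in $\phi\in H^1(\Omega)$ and in bounded $\lambda$. Since \eqref{Fv} controls $|\lambda|$, we get $F_{v^j}\lto F_v$.

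By Corollary \ref{springs}, $F_{v^j}$ is $\HH^2(P^j)$-realizable. So $F_v$ is $\Lambda$-realizable, and by \eqref{finite} so is $E$. Lemma \ref{diag}(i) gives (i).
\end{proof}

\subsection{Smooth cracks and boundary values}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Korn's inequality, a sequence with bounded $E$ that converges in measure converges weakly in $H^1(\Omega\setminus\Sigma)$. Since $E$ is convex, it is lower semicontinuous on $L^0$. The families in \eqref{finite} now lie in $H^1(\Omega\setminus\Sigma)$, so Corollary \ref{springs} applies to them directly. We obtain cracks satisfying \eqref{near} with $E_{K_j}\lto E$, and hence $\Gamma$-convergence.

Choose an open cube $\Omega'\Subset\Omega$ that contains $\Sigma$ and all $K_j$. Let $A=\Omega\setminus\overline{\Omega'}$, and let $\zeta\in C_c^\infty(\Omega;[0,1])$ be equal to $1$ near $\overline{\Omega'}$. By strict convexity and Korn's inequality, $E$ has a unique minimizer $u$ with boundary values $g$. A recovery sequence $u_j$ for $u$ converges weakly in $H^1(A)$ and strongly in $L^2(A)$. Therefore
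\[
E_{K_j}(\zeta u_j+(1-\zeta)u)\le E_{K_j}(u_j)+\int_A(1-\zeta)\big(W(e(u))-W(e(u_j))\big)\,dx+o(1).
\]
By weak lower semicontinuity, $\limsup_j\NN_{K_j}(g)\le E(u)$.

Conversely, let $u_j$ be almost minimizers for $\NN_{K_j}(g)$. They are bounded in $H^1(A)$. By (b) there are $\tilde u_j$ with $E(\tilde u_j)$ bounded and $d(u_j,\tilde u_j)\to0$. Korn's inequality on $\Omega\setminus\Sigma$ bounds $\tilde u_j$ up to rigid motions, and these are bounded because $u_j$ is bounded on $A$. So a subsequence of $u_j$ converges in measure and weakly in $H^1(A)$. The limit has boundary values $g$ and energy at most $\liminf_j\NN_{K_j}(g)$. Hence it equals $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dtn}]
Let $Z$ be the space of $y\in H^1(\Omega\setminus\Sigma)$ that vanish on $\partial\Omega$ and are orthogonal to $H^1_0(\Omega)$. It is a Hilbert space for $\langle\cdot,\cdot\rangle$, and $H^1(\Omega\setminus\Sigma)=H^1(\Omega)\oplus Z$. Let $u_g$ be the minimizer for $\NN_\emptyset(g)$. Define $z_g\in Z$ by $\langle z_g,y\rangle=-\langle u_g,y\rangle$ for all $y\in Z$. For $\phi\in H^1_0(\Omega)$ and $y\in Z$,
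\[
I(u_g+\phi+y)=\NN_\emptyset(g)-I(z_g)+I(\phi)+I(y-z_g).
\]
In particular $\NN_\emptyset(g)-\NN_\Sigma(g)=I(z_g)$. The assumption on $\NN$ thus gives a self-adjoint operator $0\le T\le1$ on $Z$ with $\NN(g)-\NN_\Sigma(g)=\langle Tz_g,z_g\rangle$.

Let $\mu_y$ be the spectral measure of $T$ at $y$, and put $Q(y)=\int_{[0,1]}\frac t{1-t}\,d\mu_y(t)$. Extend $Q$ so that it is invariant under adding functions of $H^1(\Omega)$. It is lower semicontinuous, and $\min_y\{I(y-z)+Q(y)\}=\langle Tz,z\rangle$. So the minimum of $I+Q$ with boundary values $g$ is $\NN(g)$. Apply Theorem \ref{smooth}.
\end{proof}

\section{The linkage}\label{sec:link}

We start the proof of Theorem \ref{constr}. We may assume that $m\ge1$ and that the $f_k$ are linearly independent. The constants $c,C>0$ depend only on $\mathbb C$, $\varphi$ and $f_1,\dots,f_m$.

\subsection{Parameters}

Let $\eps\to0$ with $1/(10\eps)\in\mathbb N$, and set
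\begin{equation}\label{par}
\eta=\eps^{21/20},\quad\theta=\eps^{3/4},\quad a=\eps^{39/20},\quad b=\eps^{17/5},\quad N=(\eps\eta)^{-1}.
\end{equation}
Here $\eps$ is the spacing of the sites, $\eta$ the length of the bars and $N$ the order of their number. The lever ratio is $\theta$, and $a$ and $b$ are the two neck radii. We have $b\ll a\ll\eta\ll\eps$ and $\eps^2\ll\eta$, as well as
\begin{equation}\label{small1}
N\eta^2=\frac{\eps^2}a=\frac{N\theta^2\eps^4}b=\eps^{1/20},
\end{equation}
\begin{equation}\label{small2}
\frac{a^3}{(\eps\theta\eta)^2}=\eps^{1/4},\qquad\frac{Nb^3}{(\eps^2\theta\eta)^2}=\eps^{11/20}.
\end{equation}
The quantities in \eqref{small1} will bound the area and the axial compliance of the linkage. Those in \eqref{small2} will bound its bending energy.

\subsection{Threads and toggles}

\textbf{Threads.} Divide $[0,1)^2$ into half-open square \emph{cells} $Y$ of side $10\eps$. Fix a simple polygonal path in $[\eps,1-\eps]^2$ along the edges of the grid $\eps\mathbb Z^2$. We require that consecutive corners are at distance at most $3\eps$ and that each cell contains at least two corners. For instance, take parallel rows of square waves of period $2\eps$ and join consecutive rows at alternate ends. Let $s_0,\dots,s_L$ be the corners, including the two endpoints. Then $L\le C\eps^{-2}$.

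For $k=1,\dots,m$, the $k$-th \emph{thread} is the polygonal line in $\R^3$ with vertices
\[
z_i=\Phi\Big(s_i+\frac{k\eps}{2m}(1,1),\,k\eta\Big),\qquad i=0,\dots,L.
\]
We suppress $k$ from the notation. The thread has height $k\eta+O(\eps^2)$. Let $t_i$ be the unit vector in the direction of $z_i-z_{i-1}$, put $t_0=t_{L+1}=0$, and define
\[
G_i=\theta(t_{i+1}-t_i),\qquad i=0,\dots,L.
\]
For $0<i<L$, the angle between $t_i$ and $t_{i+1}$ stays away from $0$ and $\pi$. Hence $c\theta\le|G_i|\le2\theta$ for all $i$. The direction of $G_i$ is orthogonal to $\nu(s_i)$ up to $O(\eps)$.

\medskip\noindent
\textbf{Weights.} Choose vectors $c_i\in\R^3$ such that, for every cell $Y$,
\begin{equation}\label{weights}
\eps^2\sum_{s_i\in Y}c_i=\int_{\varphi(Y)}f_k\,d\HH^2.
\end{equation}
To do so, let $\nu_Y$ be the normal at the center of $Y$. Set all $c_i$ of the cell except one equal to $-\kappa\nu_Y$, and determine the last one by \eqref{weights}. For a large constant $\kappa$ and small $\eps$ we have $1\le|c_i|\le C$, and both $c_i$ and $c_i+G_i$ make an angle less than $\pi/8$ with the line $\R\nu(s_i)$.

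\medskip\noindent
\textbf{Toggles.} Put $\bar h=(m+1)\eta$ and
\[
y_i'=z_i-\eta\frac{G_i}{|G_i|},\qquad y_i=z_i-2\eta\frac{G_i}{|G_i|}.
\]
These points lie on the outer side of the corner at $z_i$. Let $x_i^+$ be the point near $y_i$ where the line $y_i+\R c_i$ reaches height $\bar h$. Let $x_i^-$ be the point near $y_i$ where the line $y_i+\R(c_i+G_i)$ reaches height $-\bar h$. We call the points $x_i^\pm$ \emph{anchors}. The two segments $[y_i,x_i^\pm]$ are almost collinear and form the toggle.

\medskip\noindent
\textbf{Bars and nodes.} The \emph{bars} are the segments
\[
[y_i,x_i^+],\quad[y_i,x_i^-],\quad[y_i,y_i'],\quad[y_i',z_i],
\]
together with the pieces obtained by dividing each $[z_{i-1},z_i]$ into equal parts of length between $\eta$ and $2\eta$. Their endpoints are the \emph{nodes}. There are at most $CN$ bars, of which at most $C\eps^{-2}$ belong to toggles. Taken over all $k$, they have the following property.
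\begin{itemize}
\item[(G)] All bars have length between $c\eta$ and $C\eta$. Bars with a common node meet at an angle of at least $c$. Bars without a common node are at distance at least $c\eta$.
\end{itemize}
Indeed, the heights of different threads differ by at least $\eta/2$. The four bars attached at $z_i$ stay within $C\eta$ of $z_i$. The shift by $k\eps/(2m)$ keeps $z_i$ at distance at least $c\eps\gg\eta$ from all other threads. Finally, near $z_i$ the toggle is transversal to the thread and lies on the outer side of the corner.

\subsection{The crack}

Assign the radius $r_p=a$ to the nodes $p=x_i^\pm,y_i$, and $r_p=b$ to all other nodes. Let $B_p$ be the open ball with center $p$ and radius $r_p$. For a bar $\beta=[p,q]$, let $\Delta_\beta$ be the open double cone with vertices $p,q$ and a small fixed half-aperture $\alpha$. By (G), we can choose $\alpha$ independently of $\eps$ so that the $\Delta_\beta$ are pairwise disjoint and the doubled ball $2B_p$ meets only the cones with vertex $p$. Put
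\[
S=\bigcup_\beta\Delta_\beta\cup\bigcup_pB_p,\qquad
K_\eps=(P\setminus S)\cup\overline{\partial S\setminus\bigcup\nolimits_{p\text{ anchor}}\partial B_p}.
\]
Thus $S$ is cut loose from the surrounding material everywhere except at the anchors. The set $K_\eps$ is compact and disjoint from $S$. For small $\alpha$ it lies in the interior of the slab $P_{\bar h}$. By \eqref{small1},
\[
\HH^2(K_\eps\triangle P)\le CN\eta^2\to0.
\]
Also $K_\eps\to P$ in Hausdorff distance and $|S|\to0$. It remains to prove that $E_{K_\eps}\lto I_X$.

\subsection{Kinematics}

Let a vector $v_p\in\R^3$ be given at each node. The \emph{elongation} of $\beta=[p,q]$ is
\[
{\rm el}_\beta(v)=(v_q-v_p)\cdot\frac{q-p}{|q-p|}.
\]
For the $k$-th thread define
\begin{equation}\label{elleps}
\ell_k^\eps(v)=\eps^2\sum_{i=0}^L\big(c_i\cdot v_{x_i^+}-(c_i+G_i)\cdot v_{x_i^-}\big).
\end{equation}
The next lemma says that each thread imposes the relation $\ell_k^\eps=0$ on the anchors and no other relation.

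\begin{lemma}\label{kin}
(i) There are numbers $T_\beta$, with $|T_\beta|\le C$ on toggle bars and $|T_\beta|\le C\theta$ on all other bars, such that $\ell^\eps_k(v)=\eps^2\sum_\beta T_\beta\,{\rm el}_\beta(v)$ for all $v$.

(ii) Let vectors of length at most $M$ be given at the anchors, with $\ell_k^\eps(v)=0$ for all $k$. They extend to all nodes in such a way that every elongation vanishes and
\[
v_{y_i'}=v_{y_i},\qquad|v_{y_i}|\le\frac{CM}\theta,\qquad|v_p|\le\frac{CM}{\eps^2\theta}\quad\text{for all }p.
\]
\end{lemma}

\begin{proof}
(i) Summation by parts gives $\theta\sum_{i=1}^Lt_i\cdot(v_{z_i}-v_{z_{i-1}})=-\sum_{i=0}^LG_i\cdot v_{z_i}$. Hence
\begin{align*}
\eps^{-2}\ell_k^\eps(v)={}&\sum_{i=0}^L\Big(c_i\cdot(v_{x_i^+}-v_{y_i})+(c_i+G_i)\cdot(v_{y_i}-v_{x_i^-})\Big)\\
&+\sum_{i=0}^LG_i\cdot(v_{z_i}-v_{y_i})+\theta\sum_{i=1}^Lt_i\cdot(v_{z_i}-v_{z_{i-1}}).
\end{align*}
In each scalar product, the first vector is parallel to the segment that joins the two nodes. Splitting these segments into bars gives the claim.

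(ii) Put $\gamma_i=(c_i+G_i)\cdot v_{x_i^-}-c_i\cdot v_{x_i^+}$. Then $|\gamma_i|\le CM$ and $\sum_i\gamma_i=0$. The vectors $c_i$ and $G_i$ are uniformly transversal, so the equations
\[
c_i\cdot v_{y_i}=c_i\cdot v_{x_i^+},\qquad G_i\cdot v_{y_i}=\gamma_i
\]
have a solution with $|v_{y_i}|\le CM/\theta$. They say that both toggle bars have zero elongation. Set $v_{y_i'}=v_{y_i}$.

Define $\sigma_0=0$ and $\sigma_{i+1}=\sigma_i+\gamma_i/\theta$. Then $\sigma_{L+1}=0$ and $|\sigma_i|\le CM/(\eps^2\theta)$. Choose $v_{z_i}$ in the span of $t_i$ and $t_{i+1}$ with
\[
t_i\cdot v_{z_i}=\sigma_i,\qquad t_{i+1}\cdot v_{z_i}=\sigma_{i+1}.
\]
This is possible also for $i=0$ and $i=L$, because $\sigma_0=\sigma_{L+1}=0$. At the interior nodes of $[z_{i-1},z_i]$ take $v_p=\sigma_it_i$. Then no bar of the thread is elongated. Finally $G_i\cdot v_{z_i}=\theta(\sigma_{i+1}-\sigma_i)=\gamma_i=G_i\cdot v_{y_i'}$, so $[y_i',z_i]$ is not elongated either.
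\end{proof}

\section{Energy estimates}\label{sec:est}

We verify conditions (a) and (b) for $E_{K_\eps}\lto I_X$.

\subsection{Recovery sequences}

By Lemma \ref{slit}, $W^{1,\infty}(\Omega\setminus P)$ is dense in $H^1(\Omega\setminus P)$. Since the $f_k$ are independent, it contains functions $\psi_1,\dots,\psi_m$ with $\ell_k(\psi_l)=\delta_{kl}$. Consequently $X\cap W^{1,\infty}(\Omega\setminus P)$ is dense in $X$, and it suffices to prove (a) for $u$ in this set. In this subsection the constants may depend on $u$.

For $\psi\in W^{1,\infty}(\Omega\setminus P)$, evaluate $\ell_k^\eps$ on the values of $\psi$ at the anchors. By \eqref{weights} and $|G_i|\le2\theta$, we have $\ell_k^\eps(\psi)\to\ell_k(\psi)$. So there are $\lambda^\eps\to0$ in $\R^m$ such that
\[
\hat u_\eps=u+\sum\nolimits_l\lambda_l^\eps\psi_l\qquad\text{satisfies}\qquad\ell_k^\eps(\hat u_\eps)=0,\quad k=1,\dots,m.
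\]
Put $v_p=\hat u_\eps(p)$ at the anchors, and extend $v$ to all nodes by Lemma \ref{kin}(ii).

Since ${\rm el}_\beta(v)=0$, the vector $\omega_\beta=(q-p)\times(v_q-v_p)/|q-p|^2$ satisfies $v_q-v_p=\omega_\beta\times(q-p)$ for $\beta=[p,q]$. By Lemma \ref{kin}(ii),
\begin{equation}\label{rot}
|\omega_\beta|\le\frac C{\theta\eta}\ \text{ if $\beta$ has a node of radius $a$},\qquad|\omega_\beta|\le\frac C{\eps^2\theta\eta}\ \text{ otherwise}.
\end{equation}
For the first bound we used that $\omega_\beta=0$ for $\beta=[y_i,y_i']$.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define $u_\eps$ as follows.
\begin{itemize}
\item On $B_p$, let $u_\eps=v_p$.
\item On the half of $\Delta_\beta$ next to its vertex $p$, let $u_\eps=v_p+\chi(|x-p|/r_p)\,\omega_\beta\times(x-p)$.
\item On $2B_p\setminus S$, for an anchor $p$, let $u_\eps=v_p+\chi(|x-p|/a)(\hat u_\eps-v_p)$.
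\item Elsewhere let $u_\eps=\hat u_\eps$.
\end{itemize}
On $\Delta_\beta\setminus(2B_p\cup2B_q)$ the function $u_\eps$ is a single rigid motion. It is locally Lipschitz in $\Omega\setminus K_\eps$, and $u_\eps\to u$ in measure. Each neck has energy at most $Cr_p^3|\omega_\beta|^2$, and the modification in $2B_p\setminus S$ costs at most $Ca^3$. By \eqref{rot} and \eqref{small2},
\[
E_{K_\eps}(u_\eps)\le I(\hat u_\eps)+C\eps^{-2}a^3+C\frac{a^3}{(\eps\theta\eta)^2}+C\frac{Nb^3}{(\eps^2\theta\eta)^2}=I(u)+o(1).
\]
This proves (a).

\subsection{Compactness and lower bound}

Let $E_{K_\eps}(u_\eps)\le R$. We show that, along a subsequence and after subtracting rigid motions, $u_\eps$ converges in measure to some $u\in X$ with $I(u)\le\liminf E_{K_\eps}(u_\eps)$. As in Step 1 of Corollary \ref{springs}, this implies (b). The constants may now depend on $R$.

\emph{Step 1: the limit.} The domain $\Omega\setminus P_{\bar h}$ does not meet $K_\eps$. By Lemma \ref{slit} we may subtract rigid motions so that $\|u_\eps\|_{H^1(\Omega\setminus P_{\bar h})}\le C$. A subsequence converges weakly in $H^1(\Omega\setminus P_h)$, for every $h>0$, to a function $u\in H^1(\Omega\setminus P)$. It also converges in measure, and $I(u)\le\liminf E_{K_\eps}(u_\eps)$.

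The maps $(s,h)\mapsto u_\eps(\Phi(s,\pm(\bar h+h)))$ are bounded in $H^1((0,1)^2\times(0,h_0/2))$. By compactness of the trace,
\begin{equation}\label{traces}
u_\eps(\Phi(\cdot,\pm\bar h))\to u^\pm\circ\varphi\quad\text{in }L^2((0,1)^2).
\end{equation}
It remains to show that $\ell_k(u)=0$. For each node $p$, let $v_p$ be the mean of $u_\eps$ over $B_p$.

\emph{Step 2: the linkage is almost inextensible.} For $\beta=[p,q]$ let $U_\beta=\Delta_\beta\cup B_p\cup B_q$. These sets lie in $\Omega\setminus K_\eps$ and have bounded overlap. Lemma \ref{bar} gives
\[
|{\rm el}_\beta(v)|\le C\big(r_p^{-1/2}+r_q^{-1/2}\big)\|e(u_\eps)\|_{L^2(U_\beta)}.
\]
Both nodes of a toggle bar have radius $a$. By Lemma \ref{kin}(i), the Cauchy--Schwarz inequality and \eqref{small1},
\begin{equation}\label{inext}
|\ell_k^\eps(v)|^2\le C\eps^4\Big(\frac{\eps^{-2}}a+\frac{N\theta^2}b\Big)\le C\eps^{1/20}.
\end{equation}

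\emph{Step 3: the anchors record the traces.} For a cell $Y$, let $m_Y^\pm$ be the mean of $u_\eps(\Phi(\cdot,\pm\bar h))$ over $Y$. Let $\hat Y=(Y+(-\eps,\eps)^2)\cap(0,1)^2$ and $U_Y=\Phi(\hat Y\times(\bar h,\bar h+\eps))$. If $s_i\in Y$ and $p=x_i^+$, then $|B_p\cap U_Y|\ge ca^3$. We claim that
\begin{equation}\label{anchor}
|v_p-m_Y^+|\le Ca^{-1/2}\big(\|\nabla u_\eps\|_{L^2(U_Y)}+\|e(u_\eps)\|_{L^2(B_p)}\big).
\end{equation}
Korn's inequality on $B_p$ bounds the distance of $\nabla u_\eps$ from a constant matrix, and this matrix is controlled on $B_p\cap U_Y$. So $\|\nabla u_\eps\|_{L^2(B_p)}$ is at most $C$ times the bracket in \eqref{anchor}. By Poincar\'e's inequality, the means over $B_p$ and over $B_p\cap U_Y$ differ by at most the right side of \eqref{anchor}. The same holds for the means over $B_p\cap U_Y$ and over $U_Y$, by the scale invariant Sobolev--Poincar\'e inequality in $L^6(U_Y)$. Finally, the mean over $U_Y$ differs from $m_Y^+$ by at most $C\eps^{-1/2}\|\nabla u_\eps\|_{L^2(U_Y)}$. This proves \eqref{anchor}.

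The same estimate holds on the negative side. The sets $U_Y$ have bounded overlap and each cell contains boundedly many $s_i$. Therefore
\[
\eps^2\sum_Y\sum_{s_i\in Y}|v_{x_i^\pm}-m_Y^\pm|\le C\eps a^{-1/2}=C\eps^{1/40}.
\]
In particular, the terms with $G_i$ in \eqref{elleps} add up to $O(\theta)$. By \eqref{weights} and \eqref{traces},
\[
\ell_k^\eps(v)=\sum_Y(m_Y^+-m_Y^-)\cdot\int_{\varphi(Y)}f_k\,d\HH^2+o(1)\to\ell_k(u).
\]
Together with \eqref{inext} this gives $u\in X$. The proof of Theorem \ref{constr} is complete.\qed

\begin{remark}
The recovery sequences are large on $S$, and for nonlocal limits this cannot be avoided. Let $E$ be a $\Gamma$-limit of $E_{K_j}$, and let $u,v$ have disjoint compact supports. Suppose that $u+v$ has a recovery sequence that converges in $L^2$. Multiplying it by two cut-off functions with disjoint supports gives $E(u)+E(v)\le E(u+v)$. If the same holds for $u-v$, the parallelogram identity shows that $u$ and $v$ do not interact. For bounded scalar functions, truncation always provides such sequences.
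\end{remark}

\section{The planar case}\label{sec:plane}

In this section $\Omega=(-1,1)^2$, displacements take values in $\R^2$, and cracks have finite length. Let $D_1\Subset D_2\Subset\Omega$ be concentric open discs and $A=D_2\setminus\overline{D_1}$.

\begin{proposition}\label{plane}
Let $E_{K_j}$ $\Gamma$-converge to $E$, and assume that $\HH^1(K_j\cap A)\to0$. Let $u,v$ have finite energy $E$, with $u=0$ outside $D_1$ and $v=0$ in $D_2$. Then $E(u+v)=E(u)+E(v)$.

Consequently, let $\Sigma$ be the union of two closed segments, one in $D_1$ and one in $\Omega\setminus\overline{D_2}$. The functional $I(u)+(\int_\Sigma[u]\cdot\nu)^2$ on $H^1(\Omega\setminus\Sigma)$ is not a $\Gamma$-limit along cracks with $\limsup_j\HH^1(K_j)\le\HH^1(\Sigma)$.
\end{proposition}

\begin{proof}
Let $w_j$ be a recovery sequence for $u+v$. Theorem \ref{ccs} on $A$ gives functions $\tilde w_j\in H^1(A)$ with bounded strain, which agree with $w_j$ outside sets $O_j$ of vanishing perimeter and area. Since $w_j\to0$ in measure on $A$, Korn's inequality gives $\tilde w_j\to0$ in $L^2(A)$. Consider the circles in $A$ concentric with $D_1$. By the coarea formula, all but a set of radii of vanishing measure give circles that miss $K_j$ and on which $\tilde w_j$ and $w_j$ have the same trace.

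Divide $A$ into $n$ annuli of equal width. Along a subsequence, one of them, say $A'$, satisfies $\int_{A'}|e(\tilde w_j)|^2\le C/n$. Choose circles as above in the inner third and in the outer third of $A'$. Let $\zeta$ be a radial cut-off function, equal to $1$ on the inner third and to $0$ on the outer third. Define $u_j$ and $v_j$ inside, between and outside the two circles by
\[
u_j=w_j,\ \ \zeta\tilde w_j,\ \ 0\qquad\text{and}\qquad v_j=0,\ \ (1-\zeta)\tilde w_j,\ \ w_j,
\]
respectively. Then $u_j,v_j\in H^1_{\rm loc}(\Omega\setminus K_j)$, $u_j\to u$, $v_j\to v$, and
\[
E_{K_j}(u_j)+E_{K_j}(v_j)\le E_{K_j}(w_j)+C/n+o(1).
\]
Letting $j\to\infty$ and then $n\to\infty$ gives $E(u)+E(v)\le E(u+v)$. The same holds with $-v$, so the parallelogram identity gives equality.

For the last claim, suppose that such cracks exist. Apply Theorem \ref{lsc} in $\Omega\setminus\overline A$ to a recovery sequence of a function that jumps almost everywhere on $\Sigma$. It gives $\liminf_j\HH^1(K_j\setminus\overline A)\ge\HH^1(\Sigma)$, so $\HH^1(K_j\cap A)\to0$. The first claim then contradicts the coupling between the two segments.
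\end{proof}

\appendix
\section{Appendix}

\subsection{Generalized functions of bounded deformation}\label{app:gsbd}

Let $U\subset\R^d$ be bounded and open. We refer to \cite{DM13} for the space $GSBD(U)$. Its subspace $GSBD^2(U)$ is defined by $e(u)\in L^2$ and $\HH^{d-1}(J_u)<\infty$. Let $K$ be relatively closed with $\HH^{d-1}(K)<\infty$. For each direction, almost every line in that direction meets $K$ in finitely many points, and the integral of their number is at most $\HH^{d-1}(K)$. By the slicing definition of $GSBD$, every $u\in H^1_{\rm loc}(U\setminus K)$ with $e(u)\in L^2$ therefore belongs to $GSBD^2(U)$, with $J_u\subset K$ up to a null set.

\begin{theorem}[\cite{DM13,CC21}]\label{lsc}
Let $u_j\in GSBD^2(U)$ converge in measure to $u:U\to\R^d$, with $\|e(u_j)\|_{L^2}+\HH^{d-1}(J_{u_j})$ bounded. Then $u\in GSBD^2(U)$, $e(u_j)\wto e(u)$ in $L^2$, and $\HH^{d-1}(J_u)\le\liminf_j\HH^{d-1}(J_{u_j})$.
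\end{theorem}

\begin{theorem}[\cite{CCS}]\label{ccs}
Let $U$ be a Lipschitz domain. For every $u\in GSBD^2(U)$ there are a set $O\subset U$ and $v\in H^1(U;\R^d)$ such that $v=u$ in $U\setminus O$,
\[
\HH^{d-1}(\partial^*O)\le C(U)\HH^{d-1}(J_u),\qquad\|e(v)\|_{L^2}\le C(U)\|e(u)\|_{L^2}.
\]
\end{theorem}

\begin{theorem}\label{dense}
Let $U$ be a Lipschitz domain.

(i) \cite{CC19} For $u\in GSBD^2(U)$ there are $u_j\in SBV^2(U;\R^d)\cap L^\infty$ such that $u_j\to u$ in measure, $e(u_j)\to e(u)$ in $L^2$, and $\HH^{d-1}(J_{u_j}\triangle J_u)\to0$.

(ii) \cite{CT} For $w\in SBV^2(U;\R^l)\cap L^\infty$ there are finite unions $T_j$ of closed $(d-1)$-simplices and $w_j\in W^{1,\infty}(U\setminus T_j;\R^l)$ such that $w_j\to w$ in $L^1$, $\nabla w_j\to\nabla w$ in $L^2$, and $\limsup_j\HH^{d-1}(T_j\cap U)\le\HH^{d-1}(J_w)$.
\end{theorem}

\subsection{Patches}

From here on $\Omega=(-1,1)^3$ again. A finite union of smooth compact curves in $\R^3$ has zero capacity. So there are Lipschitz functions $0\le\zeta\le1$ that vanish near it and are arbitrarily close to $1$ in $H^1(\Omega)$.

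\begin{lemma}\label{patch}
Let $v_1,\dots,v_n\in GSBD^2(\Omega)$ satisfy \eqref{union}. There are patches $P^j$ with $\limsup_j\HH^2(P^j)\le\Lambda$ and $v_i^j\in H^1(\Omega\setminus P^j)$ such that $v_i^j\to v_i$ in measure and $e(v_i^j)\to e(v_i)$ in $L^2$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{dense}(i) to each $v_i$. Then apply Theorem \ref{dense}(ii) to the $\R^{3n}$-valued map formed by the approximants. We obtain approximations in $W^{1,\infty}(\Omega\setminus T)$ with a common polyhedral set $T$ and $\HH^2(T\cap\Omega)\le\Lambda+\delta$, where $\delta>0$ is arbitrary.

Triangulate $T\cap\overline\Omega$ so that the open triangles are pairwise disjoint, and discard those contained in $\partial\Omega$. Multiply the approximations by a function $\zeta$ as above that vanishes near all edges. Since they are bounded, this changes them arbitrarily little in $H^1(\Omega\setminus T)$. Their jumps now lie in finitely many pairwise disjoint closed triangles contained in $\Omega$.

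Enlarge each triangle slightly, within its plane, to a smooth disc. Join these discs in a row by disjoint thin smooth ribbons. The result is an embedded disc of area at most $\Lambda+2\delta$ that contains the triangles in its interior. This interior is diffeomorphic to $\R^2$, so it contains a patch that contains the triangles.
\end{proof}

\begin{lemma}\label{slit}
Let $P$ be a patch and $0\le h\le h_0/4$. For every $u\in H^1_{\rm loc}(\Omega\setminus P_h)$ with $e(u)\in L^2$ there is a rigid motion $\rho$ such that
\[
\|u-\rho\|_{H^1(\Omega\setminus P_h)}\le C\|e(u)\|_{L^2(\Omega\setminus P_h)},
\]
with $C$ independent of $h$. Moreover, $W^{1,\infty}(\Omega\setminus P)$ is dense in $H^1(\Omega\setminus P)$.
\end{lemma}

\begin{proof}
For small $\delta>0$, the set $\Omega\setminus P_h$ is the union of the outer domain
\[
\Omega\setminus\Phi([-\delta/2,1+\delta/2]^2\times[-h_0/2,h_0/2])
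\]
and the images under $\Phi$ of six open boxes: one above the slab, one below it, and four next to its sides. These domains are uniformly Lipschitz. Each of the six overlaps the outer domain in a fixed open set. Apply Korn's inequality on each domain and compare the rigid motions on the overlaps.

For the density, first truncate the components of a function in $H^1(\Omega\setminus P)$. Then multiply by a function $\zeta$ that vanishes near the boundary curve of $P$. Finally use a partition of unity and smooth on each side of $P$ separately.
\end{proof}

\subsection{The elongation of a bar}

\begin{lemma}\label{bar}
Let $\Delta$ be the open double cone with vertices $p,q$ and half-aperture $\alpha$. Let $B_p,B_q$ be balls centered at $p,q$ with radii $r_p,r_q\le|p-q|/4$, and put $U=\Delta\cup B_p\cup B_q$. Let $u\in H^1_{\rm loc}(U)$ with $e(u)\in L^2(U)$, and let $v_p,v_q$ be its means over $B_p,B_q$. With $t=(q-p)/|q-p|$,
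\[
|t\cdot(v_q-v_p)|\le C(\alpha)\big(r_p^{-1/2}+r_q^{-1/2}\big)\|e(u)\|_{L^2(U)}.
\]
\end{lemma}

\begin{proof}
Choose a chain of balls $B^0=B_p,B^1,\dots,B^J=B_q$ in $U$, centered on $[p,q]$ and with bounded overlap. We require that consecutive balls have comparable radii $r_j$ and share a fixed fraction of their volume. We also require that the radii grow geometrically from each end to the middle, so that $\sum_jr_j^{-1}\le C(r_p^{-1}+r_q^{-1})$.

Korn's and Poincar\'e's inequalities give rigid motions $\rho_j$, with the same mean as $u$ on $B^j$, such that $\|u-\rho_j\|_{L^2(B^j)}\le Cr_j\|e(u)\|_{L^2(B^j)}$. Comparing them on the overlaps gives
\[
\sup_{B^j}|\rho_{j+1}-\rho_j|\le Cr_j^{-1/2}\|e(u)\|_{L^2(B^j\cup B^{j+1})}.
\]
Each function $t\cdot\rho_j$ is constant on the line through $p$ and $q$. Moreover $\rho_0(p)=v_p$ and $\rho_J(q)=v_q$. Sum over $j$ and apply the Cauchy--Schwarz inequality.
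\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} P.~Bogdan, \emph{On fourteen problems in the theory of composites}, arXiv:2611.29402.

\bibitem{CCS} F.~Cagnetti, A.~Chambolle, L.~Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. 383 (2022), 1179--1216.

\bibitem{CS} M.~Camar-Eddine, P.~Seppecher, \emph{Determination of the closure of the set of elasticity functionals}, Arch. Ration. Mech. Anal. 170 (2003), 211--245.

\bibitem{Ch} A.~Chambolle, \emph{A density result in two-dimensional linearized elasticity, and applications}, Arch. Ration. Mech. Anal. 167 (2003), 211--233.

\bibitem{CCF} A.~Chambolle, S.~Conti, G.~Francfort, \emph{Korn--Poincar\'e inequalities for functions with a small jump set}, Indiana Univ. Math. J. 65 (2016), 1373--1399.

\bibitem{CC19} A.~Chambolle, V.~Crismale, \emph{A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies}, Arch. Ration. Mech. Anal. 232 (2019), 1329--1378.

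\bibitem{CC21} A.~Chambolle, V.~Crismale, \emph{Compactness and lower semicontinuity in $GSBD$}, J. Eur. Math. Soc. 23 (2021), 701--719.

\bibitem{CFI} S.~Conti, M.~Focardi, F.~Iurlano, \emph{Integral representation for functionals defined on $SBD^p$ in dimension two}, Arch. Ration. Mech. Anal. 223 (2017), 1337--1374.

\bibitem{Cor} G.~Cortesani, \emph{Asymptotic behaviour of a sequence of Neumann problems}, Comm. Partial Differential Equations 22 (1997), 1691--1729.

\bibitem{CT} G.~Cortesani, R.~Toader, \emph{A density result in SBV with respect to non-isotropic energies}, Nonlinear Anal. 38 (1999), 585--604.

\bibitem{CFS} V.~Crismale, M.~Friedrich, F.~Solombrino, \emph{Integral representation for energies in linear elasticity with surface discontinuities}, arXiv:2005.06866.

\bibitem{DM93} G.~Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, Boston, 1993.

\bibitem{DM13} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013), 1943--1997.

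\bibitem{DFZ} G.~Dal Maso, G.~Franzina, D.~Zucco, \emph{Transmission conditions obtained by homogenisation}, arXiv:1805.01736.

\bibitem{Dam} A.~Damlamian, \emph{Le probl\`eme de la passoire de Neumann}, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 427--450.

\bibitem{FM} G.~A.~Francfort, J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids 46 (1998), 1319--1342.

\bibitem{Fr} M.~Friedrich, \emph{A Korn-Poincar\'e-type inequality for special functions of bounded deformation}, arXiv:1503.06755.

\bibitem{FPS} M.~Friedrich, M.~Perugini, F.~Solombrino, \emph{$\Gamma$-convergence for free-discontinuity problems in linear elasticity: homogenization and relaxation}, arXiv:2010.05461.

\bibitem{MBH} G.~W.~Milton, M.~Briane, D.~Harutyunyan, \emph{On the possible effective elasticity tensors of 2-dimensional and 3-dimensional printed materials}, Math. Mech. Complex Syst. 5 (2017), 41--94.

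\bibitem{MC} G.~W.~Milton, A.~V.~Cherkaev, \emph{Which elasticity tensors are realizable?}, J. Eng. Mater. Technol. 117 (1995), 483--493.

\end{thebibliography}

\end{document}
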